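\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[Small ordered orthogonal arrays by rounding]{Small ordered orthogonal arrays by rounding a linear code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof, with explicit constants, of the theorem of Schmidt and Wei\ss{} that small ordered orthogonal arrays exist over every alphabet. The proof adapts a change of alphabet due to Harvey and Sahami and does not use the theorem of Kuperberg, Lovett, and Peled.
\end{abstract}
\maketitle


\section{Introduction}

Consider an array on $q$ symbols whose columns are arranged in $n$ blocks, each consisting of $r$ ordered columns. A set of columns is \emph{left-justified} if it meets every block in a (possibly empty) initial part of that block. The array is a \emph{$t$-$(q,n,r,\lambda)$ ordered orthogonal array} if, in every left-justified set of $t$ columns, each of the $q^t$ possible rows appears exactly $\lambda\ge1$ times. We call $t$ the \emph{strength} and write $\abs{Y}$ for the number of rows, or \emph{size}, of an array $Y$. The case $r=1$ gives the classical orthogonal arrays~\cite{HSS}. The general notion goes back to Lawrence~\cite{Law} and to Mullen and Schmid~\cite{MS}, who used it to characterise the $(t,m,s)$-nets of numerical integration.

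How small can such an array be? Its size is at least $q^t$. For $t\le n$, the Rao bound~\cite{Rao}, applied to the first columns of the blocks, shows that the size is also at least
\[
\binom{n}{\lfloor t/2\rfloor}(q-1)^{\lfloor t/2\rfloor};
\]
see~\cite{MaSt} and~\cite{WSKO} for sharper lower bounds. In the other direction, Schmidt and Wei\ss~\cite[Theorem~1]{SW} proved that $(cq(n+t)/t)^{ct}$ rows always suffice, where $c$ is a universal constant. The point of this bound is that it is independent of $r$ and holds for every $q$. We give a new proof of their theorem in the following explicit form.

\begin{thm}\label{thm:main}
Let $q,n,r,t$ be positive integers with $q\ge2$ and $t\le nr$. Then, for some $\lambda$, there is a $t$-$(q,n,r,\lambda)$ ordered orthogonal array $Y$ with
\begin{equation}\label{eqn:main}
\abs{Y}\le\left(\frac{3q(n+t)}{t}\right)^{8t}.
\end{equation}
If the exponent $8t$ is replaced by $17t$, then $Y$ can be chosen to have distinct rows.
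\end{thm}

The first assertion already gives the theorem as stated in~\cite{SW}, with $c=8$. We include the second because the arrays obtained in~\cite{SW} have distinct rows.

The proof in~\cite{SW} verifies the five hypotheses of a theorem of Kuperberg, Lovett, and Peled~\cite{KLP}, which in turn rests on a local central limit theorem for lattice random walks. That method also allows the size of the array to be prescribed, which we do not attempt. Our proof is self-contained and consists of one greedy choice and one averaging argument.

When $q$ is a prime power, the Gilbert--Varshamov argument is all that is needed. The product construction~\cite{Bush} then covers every $q$, but it multiplies the exponent of $(n+t)/t$ by the number of prime divisors of $q$. For $r=1$, this obstacle was overcome by Harvey and Sahami~\cite{HS}, whose work is the closest to ours. They take a linear code over a field $\FF_Q$ with $Q\equiv1\pmod q$, where $Q$ is supplied by Linnik's theorem. In each coordinate they declare one value to be bad, in such a way that every codeword has few bad entries. The other values are mapped evenly onto the $q$ symbols, the bad entries are filled in all possible ways, and rows are repeated so that all codewords carry the same weight. We take this procedure, which we call \emph{rounding}, from their paper.

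Rounding one coordinate at a time does not give Theorem~\ref{thm:main}. For $r=t$, an average codeword has $nt/Q$ bad entries, and keeping this number of order $t$ requires $Q$ to be of order $n$ rather than $n/t$. The new ingredient is to cut each block into segments of lengths $1,2,4,\dots$ and to round each segment as a whole. This at most doubles the strength required of the code, while the probability that a segment is bad decays exponentially with its length, so that $r$ drops out. We also allow several bad values, so that $Q$ can simply be a power of $2$.

Section~\ref{sec:GV} contains the Gilbert--Varshamov argument, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.


\section{The Gilbert--Varshamov argument}\label{sec:GV}

We view an array with column set $I$ and alphabet $A$ as a nonempty finite multiset of words in $A^I$. For $T\subseteq I$, let $y_T$ be the restriction of a word $y$ to $T$. An array is \emph{uniform on~$T$} if $y_T$ is uniformly distributed on $A^T$ when $y$ is a uniformly random row. It is then uniform on every subset of $T$ and, if $A$ is an abelian group, all its translates are uniform on $T$ as well.

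The following lemma is proved by the classical greedy argument of Varshamov~\cite{Var}; see~\cite{BES} for a version for ordered orthogonal arrays.

\begin{lem}\label{lem:GV}
Let $Q$ be a prime power, let $d$ be a positive integer, and let $\cT$ be a nonempty family of subsets of a finite set $I$, each with at most $d$ elements. Then there is a subspace $C$ of $\FF_Q^I$ with $\abs{C}\le Q^d\abs{\cT}$ that is uniform on every $T\in\cT$.
\end{lem}
\begin{proof}
Let $k$ be the integer with $Q^{d-1}\abs{\cT}<Q^k\le Q^d\abs{\cT}$. Choose vectors $v_i\in\FF_Q^k$ for $i\in I$ one after another, such that, for each $T\in\cT$ containing $i$, the vector $v_i$ lies outside the span of the previously chosen $v_j$ with $j\in T$. This is possible since at most $Q^{d-1}\abs{\cT}$ vectors are excluded in each step. Let $C$ be the row space of the matrix with columns $v_i$, so that $\abs{C}\le Q^k$. For $T\in\cT$, the columns indexed by $T$ are linearly independent. Hence the restriction $C\to\FF_Q^T$ is a surjective linear map, and so all its fibres have the same size.
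\end{proof}


\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first apply Lemma~\ref{lem:GV} to obtain a code $C$. We then show that rounding any coset of $C$ gives the required uniformity, and that some coset has few roundings.

Write $[q]=\{1,\dots,q\}$ and $\rho=(n+t)/t$. Let $I$ be the set of the $nr$ columns and let $\cS$ be the family of left-justified $t$-subsets of $I$. A member of $\cS$ is determined by the numbers $t_1,\dots,t_n$ of columns that it takes from the blocks. Since these sum to $t$, we have
\[
1\le\abs{\cS}\le\binom{n+t-1}{t}\le(e\rho)^t.
\]

\subsection*{Segments}
The bound~\eqref{eqn:main} does not involve $r$, and surplus columns can be deleted from the end of each block. For the proof of~\eqref{eqn:main} we may therefore increase $r$ and assume that $r=2^h-1$. Cut each block into $h$ \emph{segments}, where for $\ell=1,2,4,\dots,2^{h-1}$ the segment of length $\ell$ occupies the positions $\ell,\dots,2\ell-1$.

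For $S\in\cS$, let $\overline{S}$ be the union of the segments that meet $S$. A segment that starts at a position at most $t_i$ ends before position $2t_i$, and so $\abs{\overline{S}}\le2t$. Let $Q$ be the power of $2$ with
\[
q^2\rho\le Q<2q^2\rho.
\]
By Lemma~\ref{lem:GV}, there is a subspace $C$ of $\FF_Q^I$ that is uniform on $\overline{S}$ for all $S\in\cS$ and satisfies
\begin{equation}\label{eqn:size_C}
\abs{C}\le Q^{2t}\abs{\cS}\le(4eq^4\rho^3)^t.
\end{equation}

\subsection*{Rounding}
For each segment $J$, declare fewer than $q^{\abs{J}}$ words in $\FF_Q^J$ to be \emph{bad}, such that the number of remaining words, called \emph{good}, is divisible by $q^{\abs{J}}$. Fix a map $f_J$ from the good words to $[q]^J$ that takes every value equally often.

A \emph{rounding} of $y\in\FF_Q^I$ is a word $x\in[q]^I$ such that $x_J=f_J(y_J)$ for every segment $J$ for which $y_J$ is good. On the other segments $x$ is arbitrary, so the number of roundings of $y$ is
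\[
w(y)=\prod_{J\colon y_J\text{ is bad}}q^{\abs{J}}.
\]

\begin{lem}\label{lem:rounding}
Let $y$ be a uniformly random element of a fixed coset of $C$ and let $x$ be a uniformly random rounding of $y$. Then $x_S$ is uniformly distributed on $[q]^S$ for every $S\in\cS$.
\end{lem}
\begin{proof}
We can generate $x$ by choosing $z\in[q]^I$ uniformly and independently of $y$ and putting
\[
x_J=\begin{cases}
f_J(y_J)&\text{if $y_J$ is good},\\
z_J&\text{if $y_J$ is bad}.
\end{cases}
\]
Let $J$ range over the segments in $\overline{S}$. Since the coset is uniform on $\overline{S}$, the pairs $(y_J,z_J)$ are independent and uniformly distributed. Hence the words $x_J$ are independent. Each $x_J$ is uniformly distributed, because this is true conditionally on either of the two cases. Therefore $x_{\overline{S}}$ is uniformly distributed, and so is $x_S$.
\end{proof}

\subsection*{Choice of the coset}
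The next lemma is where the lengths of the segments matter.

\begin{lem}\label{lem:coset}
There is a coset $D$ of $C$ such that $w(y)\le e^t\abs{C}$ for all $y\in D$.
\end{lem}
\begin{proof}
Let $y$ be uniformly distributed on the whole space $\FF_Q^I$. Then the words $y_J$ are independent, and $y_J$ is bad with probability less than $(q/Q)^{\abs{J}}$. Since $q^2/Q\le1/\rho$, we obtain
\[
\EE\,w(y)\le\prod_J\Big(1+(q^2/Q)^{\abs{J}}\Big)\le\prod_{j=0}^{h-1}\big(1+\rho^{-2^j}\big)^n.
\]
By the uniqueness of binary expansions,
\[
\prod_{j=0}^{h-1}\big(1+\rho^{-2^j}\big)\le\sum_{k\ge0}\rho^{-k}=\frac{\rho}{\rho-1}=1+\frac tn.
\]
Thus $\EE\,w(y)\le(1+t/n)^n\le e^t$. The cosets of $C$ partition $\FF_Q^I$, so one of them, say $D$, satisfies $\sum_{y\in D}w(y)\le e^t\abs{C}$.
\end{proof}

\subsection*{Proof of the bound~(\ref{eqn:main})}
Let $D$ be as in Lemma~\ref{lem:coset} and let $W$ be the maximum of $w$ on $D$. All values of $w$ are powers of $q$, so $w(y)$ divides $W$ for each $y\in D$. Form an array $Y$ by listing, for each $y\in D$, every rounding of $y$ exactly $W/w(y)$ times. Each $y\in D$ contributes $W$ rows, so a uniformly random row of $Y$ is a uniformly random rounding of a uniformly random element of $D$. By Lemma~\ref{lem:rounding}, $Y$ is an ordered orthogonal array of strength $t$. By Lemma~\ref{lem:coset} and~\eqref{eqn:size_C},
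\[
\abs{Y}=W\abs{C}\le e^t\abs{C}^2\le(16e^3q^8\rho^6)^t\le(3q\rho)^{8t}.
\]
This proves the first assertion of Theorem~\ref{thm:main}.\hfill\qed

\subsection*{Distinct rows}
For the second assertion, we attach distinct cosets of a short code to the rows, in the manner of Construction~X4 from coding theory~\cite{SRC}. Let $r$ be arbitrary again, put $K=(3q\rho)^{8t}$, and let $x^1,\dots,x^M$ be the rows of an array given by the first assertion, so that $M\le K$. Let $m$ be the least integer with $q^m\ge K^2$. Then
\[
m\ge16t\quad\text{and}\quad q^m<qK^2\le(3q\rho)^{17t}.
\]
If $nr\le m$, then the full array $[q]^I$ is small enough. Otherwise fix a set $E$ of $m$ columns. Since $2eu\le2^{u/2}$ for all real $u\ge16$, we have
\[
\binom mt\le\left(\frac{em}{t}\right)^t\le2^{m/2-t}.
\]
Hence, for each prime $p$, Lemma~\ref{lem:GV} gives a subspace $C_p$ of $\FF_p^E$ of size at most $p^t\,2^{m/2-t}\le p^{m/2}$ that is uniform on every $t$-subset of $E$. Write $q=p_1\cdots p_k$ with primes that need not be distinct, and identify $[q]$ with the additive group $G=\FF_{p_1}\times\dots\times\FF_{p_k}$. Then $H=C_{p_1}\times\dots\times C_{p_k}$ is a subgroup of $G^E$ that is uniform on every $t$-subset of $E$, and its index is at least $q^{m/2}\ge M$. Choose distinct cosets $H_1,\dots,H_M$ of $H$ and put
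\[
Y'=\bigcup_{i=1}^M\big\{x\in G^I: x_E\in H_i\text{ and }x_{I\setminus E}=x^i_{I\setminus E}\big\}.
\]
This is a disjoint union of $M$ sets of size $\abs{H}$, so $Y'$ consists of $M\abs{H}\le q^m$ distinct rows. A uniformly random $x\in Y'$ is obtained by choosing first $i$ and then $x_E\in H_i$ uniformly. Let $S\in\cS$. Then $x_{S\setminus E}=x^i_{S\setminus E}$ is determined by $i$ and is uniformly distributed, while $x_{S\cap E}$ is uniformly distributed conditionally on each value of $i$. Hence $Y'$ is uniform on $S$, which proves the second assertion of Theorem~\ref{thm:main}.\hfill\qed


\end{document}
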